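\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\st}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\sq}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Long range scattering without loss of regularity\\[2mm] for the modified Schr\"odinger map\\[2mm] in two space dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the modified Schr\"odinger map system without constraint in two space dimensions. Ginibre and Velo constructed its modified wave operators near infinity in time, in spaces of order $k>1$ and with a loss of one derivative. We remove that loss and we reach the endpoint $k=1$. For asymptotic states of any size in $H^k\cap FH^k$, $k\ge1$, the local wave operator is a homeomorphism between open subsets of that space, and convergence holds in its norm. For small data we obtain asymptotic completeness and a scattering operator. The first result extends to $H^\ell\cap FH^k$ for $\ell\le k$ and $1/k+1/\ell\le2$. We prove by norm inflation that the underlying estimates fail whenever $1/k+1/\ell>2$.
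\end{abstract}

\noindent MS Classification: Primary 35P25. Secondary 35B40, 35Q55.

\noindent Key words: Long range scattering, modified Schr\"odinger map, critical regularity.

\section{Introduction}

This paper deals with the theory of scattering for the modified Schr\"odinger map (MSM) system
\[ i\partial_tu=-\tfrac12\Delta_Au+g(u)u \tag{1.1}\]
in space dimension 2. The unknown $u$ takes values in $\mathbb C^2$, $\Delta_A=\nabla_A^2$ with $\nabla_A=\nabla-iA$, and, with the summation convention,
\[ \begin{gathered}A_j=4\Delta^{-1}\partial_l\im\bar u_lu_j,\qquad g_{jl}(u)=-2i\im\bar u_lu_j-A_0\delta_{jl},\\ A_0=2\Delta^{-1}\partial_j\partial_l\re\bar u_lu_j-|u|^2.\end{gathered}\tag{1.2}\]
That system governs the derivatives of a Schr\"odinger map into the sphere, written in the Coulomb gauge \cite{NSU}. Those derivatives satisfy in addition a constraint, which we do not impose.

The local Cauchy problem for (1.1) is studied in \cite{K,KN,KK}, and is well posed in $H^s$ for $s>3/4$ \cite{KK}. For the Schr\"odinger map itself, small solutions are global \cite{BIKT}, and small localized solutions are asymptotically free (see \cite{LSZ} for a recent pointwise result). Without the constraint the system is long range, and the free asymptotic behaviour has to be corrected by a phase. Two problems then arise.

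\st{Problem 1} Given an asymptotic state $u_+$, construct a solution for large $t$ with the corresponding corrected asymptotic behaviour.

\st{Problem 2} Given a solution, show that it has an asymptotic state.

\medskip
Both were studied by Ginibre and Velo \cite{GV}, whose results are to our knowledge still the best ones for this system. Let $F$ be the Fourier transform, $U(t)=\exp(it\Delta/2)$, $\tilde u(t)=U(-t)u(t)$, and
\[ E^{k,\ell}=H^k\cap FH^\ell,\qquad \Sigma^k=E^{k,k},\qquad V^k=\{f\in H^k:\ xf\in H^{k-1}\}.\tag{1.3}\]
For $1<k<2$, Problem 2 is solved in \cite{GV} for data in $FV^k$ or $\Sigma^k$ given at a large initial time, and for small data in $\Sigma^k$. The convergence in those spaces is only weak. Problem 1 is solved there for $u_+\in FV^{k+1}$, with a solution in $FV^k$. Because of that loss, the two constructions are not inverse to each other \cite[Remark 2.1]{GV}.

Here we solve both problems in one and the same space, with norm convergence, and we show that the two constructions are mutually inverse homeomorphisms. The space can be $FV^k$ or $\Sigma^k$ for any $k\ge1$. This includes the endpoint $\Sigma^1=H^1\cap FH^1$, where neither problem was solved. It can also be $H^\ell\cap FH^k$ for $\ell\le k$ and $1/k+1/\ell\le2$. We then show that the estimates fail for $1/k+1/\ell>2$, and in particular in $\Sigma^k$ for every $k<1$.

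The closest earlier results concern long range Hartree equations. For those, wave operators without loss were constructed in the subcritical range by Nakanishi \cite{N}, and by Ginibre and Velo \cite{GV2} by another method. We take from \cite{N,GV2} the use of the local conservation law, and from \cite{GV,GV2} the time dependent frequency cutoff in the phase. Our phase is however a function of the solution at the same time, as in the gauge transformation for the derivative Schr\"odinger equation \cite{HO}. Problems 1 and 2 thereby become a single Cauchy problem, which is critical when $1/k+1/\ell=2$. We solve it with frequency envelopes \cite{T}, with Strichartz estimates on short intervals \cite{KT} (applied to the MSM system in \cite{K,KN}), and with a uniqueness argument of Yudovich type \cite{Y} (see also \cite{K}).

The results are stated at the end of Section 2, after the necessary formal computations. Section 3 contains the estimates at fixed time. Sections 4 and 5 treat the Cauchy problem with finite and with infinite initial time. Section 6 contains the counterexample.

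\section{Heuristics and formal computations}

Let $\sigma=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\rho(f_1,f_2)=2\re\bar f_1\cdot\sigma f_2$, and
\[ \rho(f)=\rho(f,f),\qquad B(f)=\nabla^\perp\Delta^{-1}\rho(f),\qquad W(f)=x\cdot B(f).\tag{2.1}\]
Then $A=B(u)$ and $g=-\frac12\rho\sigma-A_0$. As in \cite{GV}, we pass to the pseudoconformal inverse $v$ of $u$, defined by
\[ u(t,x)=(it)^{-1}e^{ix^2/2t}\,\overline{v(1/t,x/t)},\qquad\text{or}\qquad \tilde u(t)=\overline{F\tilde v(1/t)}.\tag{2.2}\]
The system (1.1) becomes
\[ i\partial_tv=-\tfrac12\Delta_Bv+(t^{-1}W+g)v \tag{2.3}\]
with $B$, $W$, $g$ evaluated at $v$, and we have to study it near $t=0$. Since $g$ is hermitian and commutes with $\sigma$,
\[ \partial_t\rho+\nabla\cdot J=0,\qquad J=2\im\bar v\cdot\sigma\nabla_Bv.\tag{2.4}\]
Hence $\partial_tW=\dot W:=-x\cdot\nabla^\perp\Delta^{-1}\nabla\cdot J$, and this expression contains no factor $t^{-1}$.

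Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $D=-i\nabla$. For $0<t\le\tau_*\le1$ we set
\[ \begin{gathered}m(t,\xi)=-\int_t^{\tau_*}\chi(s^{1/2}\xi)\,\frac{ds}s,\\ \Phi(t,f)=m(t,D)W(f),\qquad G_tf=e^{i\Phi(t,f)}f.\end{gathered}\tag{2.5}\]
The functions $\rho$, $B$, $W$, $g$ do not change when $f$ is multiplied by a phase. Therefore $G_t^{-1}f=e^{-i\Phi(t,f)}f$, and $w=G_tv$ satisfies the closed equation
\[ i\partial_tw=Hw,\qquad H=-\tfrac12\Delta_K+t^{-1}W_S-m(t,D)\dot W+g.\tag{2.6}\]
Here $K=B+\nabla\Phi$, $W_S=(1-\chi(t^{1/2}D))W$ and $J=2\im\bar w\cdot\sigma\nabla_Kw$. We write $H=-\frac12\Delta+H'$, so that
\[ H'=iK\cdot\nabla+\tfrac i2\Delta\Phi+\tfrac12K^2+t^{-1}W_S-m(t,D)\dot W+g.\tag{2.7}\]
We shall solve (2.6) from any initial time, including zero.

The relevant spaces can be guessed as follows. A wave packet with $L^2$ norm $\nu$ and width $1/N$, at distance $R$ from the origin, creates a potential $W$ of order $\nu^2NR$. It is bounded in $E^{k,\ell}$ if $\nu\le\min(N^{-k},R^{-\ell})$. This bounds $\nu^2NR$ precisely when $1/k+1/\ell\le2$.

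We call \emph{admissible} the spaces $E^{k,\ell}$ with $0<\ell\le k$ and $1/k+1/\ell\le2$, and the spaces $V^k$ with $k>1$. For $V^k$ we put $\ell=1$. Note that $V^1=\Sigma^1$. On each admissible space $E$, $U(t)$ is a strongly continuous group. Thus $\tilde u$ is continuous with values in $FE$ if and only if $v$ is continuous with values in $E$. Solutions are understood in that class, in the sense of distributions.

Let $u_+\in FE$ and $v_+=\overline{Fu_+}$. Let $\varphi_+(t)=\Phi(t,v_+)$ with $\tau_*=1$, and let $\theta_+(t,x)=-\varphi_+(1/t,x/t)$. This is the phase of \cite[(2.25)]{GV} with $U(t)v_+$ replaced by $v_+$. We say that $u$ has the \emph{asymptotic state} $u_+$ if
\[ U(-t)\,e^{i\theta_+(t)}u(t)\to u_+\quad\text{in the norm of }FE\quad\text{as }t\to\infty.\tag{2.8}\]
Equivalently, $e^{i\varphi_+(t)}v(t)\to v_+$ in $E$ as $t\to0$. The solution determines $\rho(v_+)=\lim\rho(v(t))$, hence $\varphi_+$, hence $u_+$.

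\st{Proposition 2.1}{\it Let $E$ be admissible.

(1) For every $u_+\in FE$ there exist $T\ge1$ and a unique solution $u$ of (1.1) with $\tilde u\in C([T,\infty),FE)$ and with asymptotic state $u_+$. It satisfies
\[ \|u(t)-e^{-i\theta_+(t)}U(t)u_+\|_2\le Ct^{-1/2}(1+\ln t)^2.\tag{2.9}\]

(2) For every $\tilde u_0\in FE$ there exists $T\ge1$ such that, for all $t_0\ge T$, (1.1) has a unique solution with $\tilde u\in C([t_0,\infty),FE)$ and $\tilde u(t_0)=\tilde u_0$. That solution has an asymptotic state in $FE$, and
\[ \|\tilde u(t)\|_{FE}\le C\|\tilde u_0\|_{FE}\,(1+\ln(t/t_0))^{k+2},\tag{2.10}\]
where $C$ depends only on $E$ and on a bound for $\|\tilde u_0\|_{FE}$.

(3) In Parts (1) and (2) one can take $T=1$ for small data. One can choose $T$ uniformly on compact sets of data, and uniformly on bounded sets if $1/k+1/\ell<2$.

(4) For $T\ge1$, let $\mathcal O_T$ be the set of values $\tilde u(T)$ of the solutions in $[T,\infty)$ which have an asymptotic state. Then $\mathcal O_T$ is open in $FE$, and $\tilde u(T)\mapsto u_+$ is a homeomorphism of $\mathcal O_T$ onto an open subset of $FE$. These subsets increase to $FE$ as $T\to\infty$.}

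\medskip
The system is invariant under $u(t)\mapsto\bar u(-t)$. We say that $u$ has the asymptotic state $u_-$ at $-\infty$ if $\bar u(-t)$ has the asymptotic state $\bar u_-$.

\st{Proposition 2.2}{\it Let $k\ge1$. There exists $\varepsilon_0>0$ such that for every $u_0$ in
\[\mathcal B=\{f\in\Sigma^k:\ \|f\|_{\Sigma^1}<\varepsilon_0\}\]
the system (1.1) has a unique solution $u\in C(\R,\Sigma^k)$ with $u(0)=u_0$. That solution has asymptotic states $u_\pm\in\Sigma^k$. The maps $u_0\mapsto u_\pm$ are homeomorphisms of $\mathcal B$ onto open neighborhoods $\mathcal B_\pm$ of zero in $\Sigma^k$. In particular the scattering operator $u_-\mapsto u_+$ is a homeomorphism of $\mathcal B_-$ onto $\mathcal B_+$.}

\st{Proposition 2.3}{\it Let $k,\ell>0$ with $1/k+1/\ell>2$, and let $E=E^{k,\ell}$. There exist $\gamma>0$, times $t_n\to\infty$ and solutions $u_n$ of (1.1) in $[t_n,\infty)$, with values in the Schwartz space $\mathcal S$, such that}
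\[ \|\tilde u_n(t_n)\|_{FE}\to0,\qquad \|\tilde u_n(2t_n)\|_{FE}\ge t_n^\gamma.\]

\st{Remark 2.1} Proposition 2.3 does not refer to any choice of phase. It rules out (2.10) for small data, even with an arbitrary power of $\ln t$ on the right. Thus for $\ell\le k$, Proposition 2.1 holds in $E^{k,\ell}$ if and only if $1/k+1/\ell\le2$. We do not claim that individual solutions fail to have an asymptotic state beyond that line. We leave open the case where $\ell>k$ and $1/k+1/\ell\le2$. The exponent $k+2$ in (2.10) has not been optimized.

\st{Remark 2.2} Smallness cannot be dropped in Proposition 2.2, because of the stationary solutions that come from harmonic maps. Let $\mathbf e=(1,i)/\sqrt2$, so that $\sigma\mathbf e=\mathbf e$. Let $n>k$ be an integer and
\[u=\sqrt2\,n(x_1+ix_2)^{n-1}(1+|x|^{2n})^{-1}\mathbf e\in\Sigma^k.\]
Then $A_0=0$, $A=\nabla^\perp\ln(1+|x|^{2n})$ and $(\nabla_{A,1}+i\nabla_{A,2})u=0$. Hence $\Delta_Au=-\rho u=2gu$, and $u$ is a stationary solution. It has no asymptotic state, since (2.8) implies $\|u(t)\|_4\to0$.

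\section{Notation and preliminary estimates}

We write $\|\cdot\|_r$ for the $L^r$ norm, $\jx=(1+x^2)^{1/2}$, and $(r|r')=\min(r/r',r'/r)$. The spectrum of a function is the support of its Fourier transform. The letters $L,M,N$ denote powers of 2. We set $S_N=\chi(D/N)$ for $N\ge1$, $S_N=0$ for $N<1$, $Q_N=1-S_N$ and $P_N=S_N-S_{N/2}$. We write $W_N=P_NW$, and similarly for the other coefficients of $H$.

A \emph{weight} $\omega$ is either $1$ or $\langle x/M\rangle$ with $M\ge1/2$. Weights satisfy $\omega(x)\le C\omega(y)\langle x-y\rangle$ uniformly. Hence $S_N$ and $N^{-1}\nabla S_N$ are uniformly bounded for the norm $\|\omega\,\cdot\,\|_2$, and $\|\omega Q_Lf\|_2\le C\|\omega Q_Nf\|_2$ for $L\ge N$. By the decay of the kernel of $S_M$, for $R\ge M\ge1$ and all $j,n$,
\[ \|\jx 1_{|x|\ge R}\nabla^jS_M(1_{|x|\le R/2}f)\|_2\le C_{j,n}M^{-n}\|f\|_2.\tag{3.1}\]

We fix an admissible space $E$. We also fix a critical space $E_0=E^{k_0,\ell_0}\supset E$, with $k_0\ge1$ and $1/k_0+1/\ell_0=2$, so that $1/2<\ell_0\le1$. If $1/k+1/\ell=2$ we take $E_0=E$. Otherwise we take $k_0<k$ and $\ell_0<\ell$, so that the embedding is compact. For $E=\Sigma^k$ we take $E_0=\Sigma^1$. We set $R_M=M^{k_0/\ell_0}=M^{2k_0-1}$. We fix $\theta_0\in(1/2,\ell_0)$, we put $p=1-1/(2\theta_0)$, and we fix $\delta>0$ with
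\[ 16\delta<p,\qquad \delta<k_0(1-\theta_0/\ell_0),\qquad\text{and }\ 2\delta<k-1\ \text{ if }E=V^k.\]

We measure functions by their tails. Let $\omega_M=1$ if $E=E^{k,\ell}$, and $\omega_M=\langle x/M\rangle$ if $E=V^k$. Let $X_M=1-\chi(x/M^{k/\ell})$. For $M\ge1/2$ we set
\[ y_M(f)=\|\omega_MQ_Mf\|_2+\|X_MS_Mf\|_2.\tag{3.2}\]
Then $\|X_Mf\|_2\le y_M(f)$, and $\|f\|_E^2$ is equivalent to $\sum_MM^{2k}y_M(f)^2$. By Rellich's theorem, a bounded set on which that series converges uniformly is relatively compact in $E$. The \emph{envelope} of $f$ is
\[ b_M(f)=M^{-k}\sup_{N\ge1/2}(M|N)^\delta N^ky_N(f).\tag{3.3}\]
The map $f\mapsto(M^kb_M(f))_M$ is Lipschitz from $E$ to $\ell^2$, and $M^kb_M\le(M|N)^{-\delta}N^kb_N$. Put $b_N=b_{1/2}$ for $N<1/2$. If $y_N(w)\le b_N$ for all $N\ge1/2$, then
\[ \|\omega_MQ_Nw\|_2\le b_{M,N}:=\begin{cases}b_N&\text{for }N\le M,\\ (M/N)^\delta b_M&\text{for }N\ge M.\end{cases}\tag{3.4}\]

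Let $y^0_M$ be the quantities (3.2) for $E_0$. For $f\in E_0$ and $r\ge1/2$ we set
\[ c_f(r)=\sup_{N\ge1/2}(r|N)^\delta N^{k_0}y_N^0(f),\qquad \bar c_f(r)^2=\int_r^\infty c_f(r')^2\,\frac{dr'}{r'}.\tag{3.5}\]
Both functions change by a factor at most $(r|r')^{-\delta}$ between $r$ and $r'$. For fixed $r$ they are seminorms in $f$, with $c_f(r)\le C\bar c_f(r)\le C\|f\|_{E_0}$. Moreover $\bar c_f(r)\to0$ as $r\to\infty$, uniformly on compact subsets of $E_0$.

From now on $c=c_f$ for some $f$ with $\|f\|_{E_0}\le a$. We ignore the trivial case $f=0$. We say that $w$ is \emph{controlled by} $c$ if
\[ y^0_M(w)\le C_*\,c(M)M^{-k_0}\qquad\text{for all }M\ge1/2,\tag{3.6}\]
where $C_*\ge1$ will be chosen in Proposition 4.1. Every $f$ is controlled by $c_f$. The constants implied by $\lesssim$ may depend on $E$, $E_0$, $a$, $C_*$ and on orders of derivatives. They do not depend on $t$, on $\tau_*$ or on the frequencies.

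The potential $W$ will be estimated by local norms. Let $\kappa_1=1$ and $\kappa_N(x)=\langle Nx\rangle^{-4}$ for $N\ge2$, and
\[ [f]_N^2=\sup_x\int\kappa_N(x-y)|f(y)|^2dy,\qquad \mu_N(f)=N[\jx^{1/2}f]_N^2.\tag{3.7}\]
Clearly $[f]_N\le\|f\|_2$, and $[f]_N\lesssim N^{-1}\|f\|_\infty$ for $N\ge2$.

\st{Lemma 3.1}{\it Let $w$ be controlled by $c$ and let $\gamma_M=M^{k_0-1}c(M)^{-1}\|P_Mw\|_\infty$. Then $\gamma_M\lesssim1$ and}
\begin{align*}
&\mu_N(w)\lesssim\sum\nolimits_M(M|N)^{1/4}c(M)^2\gamma_M^{p/2}\qquad\text{\it for }N\ge2,\tag{3.8}\\
&\mu_N(w)\lesssim c(N)^2,\qquad[\jx^{\ell_0}w]_N\lesssim\bar c(N)\qquad\text{\it for }N\ge1,\tag{3.9}\\
&\|\jx^{1-\ell_0}\nabla w\|_2\lesssim1.\tag{3.10}
\end{align*}

\pf We first show that for $0\le\theta\le\theta_0$
\[ \|\jx^\theta P_Mw\|_2+M^{-1}\|\jx^\theta P_Mw\|_\infty\lesssim c(M)M^{-k_0}R_M^\theta.\tag{3.11}\]
The second term is bounded by the first, by the weighted Bernstein inequality. For the first term, the region $|x|\le4R_M$ is estimated by $\|P_Mw\|_2\lesssim c(M)M^{-k_0}$. In the region $|x|>4R_M$ we split $w$ at $|x|=2R_M$. The inner part is estimated by (3.1). The outer part satisfies
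\[\|\jx^\theta1_{|x|\ge2R_M}w\|_2\lesssim\sum_{N\ge M}R_N^\theta c(N)N^{-k_0}\lesssim c(M)M^{-k_0}R_M^\theta\]
by the choice of $\delta$. This proves (3.11), and in particular $\gamma_M\lesssim1$.

Now $M^{-k_0}R_M^{1/2}=M^{-1/2}$, so that $\mu_N(P_Mw)^{1/2}\lesssim c(M)(N/M)^{1/2}$. For $N\ge2$ we also have
\[ \mu_N(P_Mw)^{1/2}\lesssim N^{-1/2}\|\jx^{\theta_0}P_Mw\|_\infty^{1-p}\|P_Mw\|_\infty^p\lesssim c(M)(M/N)^{1/2}\gamma_M^p.\]
The two bounds imply $\mu_N(P_Mw)^{1/2}\lesssim c(M)(M|N)^{1/4}\gamma_M^{p/4}$. Summing over $M$ and using the Schwarz inequality yields (3.8). The first estimate in (3.9) follows (for $N=1$, use the first bound only). Since $R_N^{2\ell_0-1}=N$,
\[ [\jx^{\ell_0}w]_N^2\lesssim\mu_N(w)+\|\jx^{\ell_0}1_{|x|\ge2R_N}w\|_2^2\lesssim\sum_{M\ge N}c(M)^2\lesssim\bar c(N)^2.\]

The estimate (3.10) is obvious if $\ell_0=1$. Otherwise let $\theta=1-\ell_0$, so that $R_M^\theta=M^{k_0-1}$, and let $\epsilon=\min(\theta,1/2-\theta)>0$. We apply (3.11) with exponents $\theta+\epsilon$ and $\theta-\epsilon$. For $M\le N$, this bounds the scalar product of $\jx^\theta\nabla P_Mw$ and $\jx^\theta\nabla P_Nw$ by $Cc(M)c(N)(R_M/R_N)^\epsilon$. Schur's test then gives (3.10).\sq

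By homogeneity, (3.9) implies $\sum_N\mu_N(f)\le C\|f\|_{E_0}^2$ with $C$ independent of $f$.

We say that a smooth radial function $q$ is \emph{adapted to} $N\ge1$ if it is supported in $|\xi|\le2N$, vanishes for $|\xi|\le N/2$ when $N\ge2$, and satisfies $|\partial^\alpha q|\lesssim N^{-|\alpha|}$. We denote by $\cT_N$ any operator $f\mapsto q(D)(x\cdot\nabla^\perp\Delta^{-1}f)$ with such a $q$.

\st{Lemma 3.2}{\it Let $0\le\theta\le1$ and $n=|\alpha|+|\beta|$. Then
\begin{align*}
\|\partial^\alpha\cT_N\partial^\beta(f_1f_2)\|_\infty&\lesssim N^{1+n}[\jx^{1-\theta}f_1]_N\,[\jx^\theta f_2]_N,\tag{3.12}\\
\|\omega f\,\partial^\alpha\cT_N\partial^\beta(f_1f_2)\|_2&\lesssim N^{1+n}[\jx^{1-\theta}f_1]_N\,[\jx^\theta f]_N\,\|\omega f_2\|_2,\tag{3.13}
\end{align*}
where in (3.13) we assume $N\ge2$ or $\omega=1$. The same estimates hold, without the powers of $\jx$, if $\cT_N$ is replaced by $P_N\nabla^\perp\Delta^{-1}$, $N^{-1}P_N$ or $N^{-1}P_N\partial_j\partial_l\Delta^{-1}$.}

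\pf Since $q$ is radial and $\nabla^\perp\Delta^{-1}f$ is divergence free,
\[\cT_Nf=x\cdot\nabla^\perp\Delta^{-1}q(D)f=x\cdot(\mathcal K*f).\]
Here $\mathcal K$ is $\nabla^\perp$ of a radial function, so that $x\cdot\mathcal K(x)=0$. The kernel of $\cT_N$ is therefore $y\cdot\mathcal K(x-y)$. We have $|\partial^\alpha\mathcal K(x)|\lesssim N^{1+|\alpha|}\langle Nx\rangle^{-6}$ for $N\ge2$, and $|\partial^\alpha\mathcal K(x)|\lesssim\jx^{-1}$ for $N=1$. Furthermore $\langle y\rangle\lesssim\min(\jx,\langle y\rangle)\langle x-y\rangle$. Hence the kernel of $\partial^\alpha\cT_N\partial^\beta$ is bounded by
\[ CN^{1+n}\min(\jx,\langle y\rangle)\,\kappa_N(x-y),\]
and for $N\ge2$ this remains true after multiplication by $\omega(x)/\omega(y)$. The Schwarz inequality in $y$ gives (3.12). It also gives
\[ |\omega\,\partial^\alpha\cT_N\partial^\beta(f_1f_2)|^2\lesssim N^{2+2n}[\jx^{1-\theta}f_1]_N^2\,\jx^{2\theta}\,\bigl(\kappa_N*|\omega f_2|^2\bigr).\]
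Multiplying by $|f|^2$ and integrating yields (3.13). The other three operators have the same kernel bound without the factor $\min(\jx,\langle y\rangle)$.\sq

An \emph{average} of $w$ is a function $f=\zeta*w$, where $\zeta$ is a measure with $\int\jx\,d|\zeta|\lesssim1$. Examples are $w$, $Q_Lw$ and $L^{-|\beta|}\partial^\beta S_Lw$. By Minkowski's inequality, $[\jx^\theta f]_N\lesssim[\jx^\theta w]_N$ for $0\le\theta\le1$, and $\|\omega f\|_2\lesssim\|\omega w\|_2$. For given $w$, we say that a function $h_N$ with spectrum in $|\xi|\le2N$ has \emph{size} $s_N$ if
\[ \|\partial^\alpha h_N\|_\infty\lesssim N^{|\alpha|}s_N,\qquad\|\omega f\,\partial^\alpha h_N\|_2\lesssim N^{|\alpha|}s_N\|\omega Q_{2^{-10}N}w\|_2\tag{3.14}\]
for all $\alpha$, all weights $\omega$ and all averages $f$ of $w$. For $N=1$ the second condition follows from the first.

We use the notation $\Lambda=t^{-1/2}$, $\mu_N=\mu_N(w)$,
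\[ \lambda_N=1_{N\le4\Lambda}\ln(8\Lambda/N),\qquad\cA=\|w\|_2+\sum\nolimits_M\ln(2M)\|P_Mw\|_\infty.\]

\st{Lemma 3.3}{\it Let $w$ be controlled by $c$, let $0<t\le\tau_*$, and let $q$ be adapted to $N$.

(1) The functions $q(D)W$, $B_N$ and $g_N$ have sizes $\mu_N$, $N[w]_N^2$ and $N^2[w]_N^2$. The function $P_NW_S$ has size $1_{N>\Lambda/2}\,\mu_N$. The function $\Phi_N$ has size $\lambda_N\mu_N$, and also size $(1+\ln(\tau_*/t))\mu_N$. The size $s_N=N[w]_N^2+N\lambda_N\mu_N$ of $K_N$ satisfies
\[ \sum\nolimits_Ns_N\lesssim\Lambda c(\Lambda)^2.\tag{3.15}\]
Furthermore
\[ \sup\nolimits_NN^2[w]_N^2+\sum\nolimits_N\bigl(\|\nabla B_N\|_\infty+\|g_N\|_\infty\bigr)\lesssim\cA^2.\tag{3.16}\]

(2) For $N\le4\Lambda$, $q(D)\dot W$ has size $N\Lambda\bar c(N)$. For $N\ge2$, the function $f$ in (3.14) may here be an average of any function controlled by $c$. In particular $m(t,D)\dot W_N$ has size $\lambda_NN\Lambda\bar c(N)$.

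(3) The following estimates hold:}
\[ \|H'f\|_2\lesssim\Lambda\|\nabla f\|_2+(\Lambda^2+\cA^2)\|f\|_2,\qquad\|H'w\|_2\lesssim\Lambda\ln^2(2\Lambda).\tag{3.17}\]

\pf \underline{Part (1)}. For $N\ge2$, the spectrum of $\rho(S_{N/16}w)$ does not meet the support of $q$. We may thus replace $\rho(w)$ by $\rho(w+S_{N/16}w,Q_{N/16}w)$, and similarly for $g$. The sizes of $q(D)W$, $B_N$ and $g_N$ then follow from Lemma 3.2 with $\theta=1/2$, even with $Q_{N/16}$ in (3.14). We also obtain $\|\nabla B_N\|_\infty+\|g_N\|_\infty\lesssim\|w\|_\infty\|Q_{N/16}w\|_\infty$ for $N\ge2$, which implies (3.16).

By (2.5), $m(t,D)P_N=\lambda_Nq(D)$ for some adapted $q$. The same holds with $1+\ln(\tau_*/t)$ in place of $\lambda_N$. This gives the sizes of $\Phi_N$, and $W_S$ is treated in the same way. By H\"older's and Bernstein's inequalities,
\[N[w]_N^2\lesssim N^{-1/2}(\|w\|_2+\|w\|_8)^2\lesssim N^{-1/2}c(1)^2.\]
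Together with (3.9) and the slow variation of $c$, this gives (3.15).

\underline{Part (2)}. Write $J=J_0(w)-K\rho(w)$ with $J_0(w)=2\im\bar w\cdot\sigma\nabla w$, so that $q(D)\dot W=-\cT_N\nabla\cdot J$. We use (3.12) with $\theta=\ell_0$ for $J_0$ and with $\theta=1/2$ for $K\rho$. By (3.9), (3.10) and (3.15), this gives the first bound in (3.14) with $s_N=N^2\bar c(N)+N\Lambda c(N)^2\lesssim N\Lambda\bar c(N)$.

For any $w'$ we have the identity
\[ J_0(w)-J_0(w')=2\im\overline{(w-w')}\cdot\sigma\nabla(w+w')+2\nabla\im\bar w'\cdot\sigma(w-w').\]
By (3.13) it implies
\begin{multline*}
\|\omega f\,\partial^\alpha\cT_N\nabla\cdot(J_0(w)-J_0(w'))\|_2\lesssim N^{2+|\alpha|}\,\|\omega(w-w')\|_2\\ \times\Bigl(\|\jx^{1-\ell_0}\nabla(w+w')\|_2\,[\jx^{\ell_0}f]_N+\mu_N(w')^{1/2}\mu_N(f)^{1/2}\Bigr).\tag{3.18}
\end{multline*}
Let now $N\ge2$, $w'=S_{N/64}w$ and $K'=\sum_{L\le N/32}K_L$. Then $\cT_N\nabla\cdot$ annihilates $J_0(w')$ and $K'\rho(w')$. We estimate the contribution of $J_0$ by (3.18). For the other one we write
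\[ K\rho(w)-K'\rho(w')=\rho(w,(K-K')w)+\rho(w+w',K'(w-w')).\]
By Part (1), $\|\omega(K-K')w\|_2+\|\omega K'(w-w')\|_2\lesssim\Lambda\|\omega Q_{N/256}w\|_2$. Then (3.13) with $\theta=1/2$ gives the second bound in (3.14). We have used $f$ only through the bounds (3.9).

\underline{Part (3)}. The first estimate follows from the $L^\infty$ bounds just obtained. For the second one we use $\|K\cdot\nabla w\|_2\lesssim\Lambda$ and $\|gw\|_2\lesssim\|w\|_6^3$. For the remaining terms we use $\|h_Nw\|_2\lesssim s_N/N$ when $h_N$ has size $s_N$, and $\sum\lambda_N\lesssim\ln^2(2\Lambda)$.\sq

It follows from Lemma 3.2 that for fixed $t$ the map $f\mapsto\Phi(t,f)$ is continuous from $E_0$ to the space of functions with bounded derivatives of all orders. Hence $G_t$ is a homeomorphism of $E$.

We now come to the main commutator estimate. We define
\[ \Theta=\cA^2+\Lambda^2c(\Lambda)^2+\Lambda^2\sum_{N>\Lambda/2}\mu_N,\qquad\Gamma_M=\Theta+\Lambda^2\bar c(\Lambda)(M|\Lambda)^\delta.\tag{3.19}\]

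\st{Lemma 3.4}{\it Let $w$ be controlled by $c$, let $M\ge1$ and let $\omega$ be a weight. Assume that $\|\omega Q_Nw\|_2\le\beta(M/N)^\delta$ for all $N\ge2^{-14}M$. Then}
\[\|\omega[Q_M,H]w\|_2\lesssim\Gamma_M\,\beta.\]

\pf We go through the terms of (2.7). Let $h_N$ have size $s_N$.

If $N\le M/16$, a comparison of spectra shows that $[Q_M,h_N]=[Q_M,h_N]S_{4M}Q_{M/4}$. The kernel of the commutator is bounded by that of $S_M$ times $|x-y|\,\|\nabla h_N\|_\infty$. Therefore
\[ M\|\omega[Q_M,h_N]w\|_2+\|\omega[Q_M,h_N]\nabla w\|_2\lesssim\|\nabla h_N\|_\infty\,\beta.\]
If $N\ge M/8$, we write
\begin{align*}
[Q_M,h_N]w&=h_NS_Mw-S_M(h_Nw),\\
[Q_M,h_N]\nabla w&=h_N\nabla S_Mw-\nabla S_M(h_Nw)+S_M((\nabla h_N)w).
\end{align*}
By (3.14), the weighted norms of these two expressions are $\lesssim s_N(M/N)^\delta\beta$ and $\lesssim Ns_N(M/N)^\delta\beta$.

By (3.16), the term $K\cdot\nabla$ thus contributes at most $C(\cA^2+\sum N^2\lambda_N\mu_N)\beta\lesssim\Theta\beta$. A term of order zero contributes at most $C\beta\sum_N(M|N)^\delta s_N$. This is $\lesssim\Theta\beta$ for $\Delta\Phi$, $t^{-1}W_S$ and $g$. For $m(t,D)\dot W$ we have $s_N\lesssim\Lambda^2\bar c(\Lambda)(N/\Lambda)^{1/2}$ and $N\le4\Lambda$, and summation gives the last term of $\Gamma_M$.

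There remains $K^2$. Let $K'=\sum_{L\le M/16}K_L$. Then $Q_M(K'^2S_{M/16}w)=0$, so that
\[ Q_M(K^2w)=Q_M\bigl((K+K')\cdot(K-K')w+K'^2Q_{M/16}w\bigr).\]
By (3.14) and (3.15), this function and $K^2Q_Mw$ both have weighted norm $\lesssim\Lambda^2c(\Lambda)^4\beta\lesssim\Theta\beta$.\sq

The last lemma of this section concerns multiplication by a phase. Its proof uses the telescoping argument of Meyer \cite{M}.

\st{Lemma 3.5}{\it Let $b$ be an envelope, let $y_N(w)\lesssim b_N$ for all $N$, and let $\cL\ge1$. Let $\phi=\sum_{N\ge1}\phi_N$ be a finite sum of real functions such that
\[ \|\partial^\alpha\phi_N\|_\infty\lesssim\cL N^{|\alpha|},\qquad\|\omega_Mf\,\partial^\alpha\phi_N\|_2\lesssim\cL N^{|\alpha|}b_{M,N}\]
for all $\alpha$, $M$, $N$ and all averages $f$ of $w$. Then $y_M(e^{i\phi}w)\lesssim\cL^{k+2}b_M$.}

\pf Let $\phi^N=\sum_{L\le N}\phi_L$. Then $e^{i\phi}w=\sum_Nf^N$, where
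\[ f^N=e^{i\phi^N}P_Nw+e^{i\phi^{N/2}}(e^{i\phi_N}-1)S_{N/2}w.\]
We have $|\partial^\alpha e^{i\phi^N}|\lesssim(\cL N)^{|\alpha|}$ and
\[|\partial^\alpha(e^{i\phi_N}-1)|\lesssim\sum_{\beta\le\alpha}(\cL N)^{|\alpha-\beta|}|\partial^\beta\phi_N|.\]
By (3.4) and Leibniz's rule, $\|\omega_M\partial^\alpha f^N\|_2\lesssim\cL(\cL N)^{|\alpha|}b_{M,N}$. For $M\ge1$ and an integer $n>k+1$, it follows that
\[ \|\omega_MQ_M(e^{i\phi}w)\|_2\lesssim\cL\sum\nolimits_N\min(1,\cL N/M)^n\,b_{M,N}\lesssim\cL^{k+1+\delta}b_M.\]
The quantities $y_{1/2}(w)$ and $\|X_Mw\|_2$ are not changed by the phase, and the lemma follows.\sq

\section{The Cauchy problem with finite initial time}

In this section we solve (2.6) with estimates that are uniform down to $t=0$. We start from smooth solutions.

\st{Lemma 4.1}{\it For $t_0>0$ and $v_0\in\mathcal S$, (2.3) has a solution in $C^1(I,\mathcal S)$ with $v(t_0)=v_0$, for some neighborhood $I$ of $t_0$. It can be continued as long as $t$ stays in a compact subset of $(0,\infty)$ and $\|v\|_{\Sigma^2}$ stays bounded.}

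\pf This is the classical energy method, as in \cite[Propositions 4.1 and 4.2]{GV}. The norms of $B$, $\nabla B$, $W$ and $g$ in $L^\infty$ are bounded by $C\|v\|_{\Sigma^2}^2$. Since $W=\Delta^{-1}\nabla^\perp\cdot(x\rho)$, for integer $n\ge2$
\[ \|\nabla B\|_{H^n}+\|g\|_{H^n}+\|\nabla W\|_{H^{n-1}}\le C_n\|v\|_{\Sigma^2}\|v\|_{\Sigma^n}.\]
Iterate the linear equation whose coefficients are evaluated at the previous iterate. The energy estimates bound the iterates in every $\Sigma^n$, on an interval depending only on $t_0$ and $\|v_0\|_{\Sigma^2}$. The iteration is a contraction in $L^\infty(I,L^2)$, by $\|B(f_1)-B(f_2)\|_4\lesssim\|f_1-f_2\|_2\|f_1+f_2\|_4$ and by (3.13).\sq

At the critical regularity, the estimates of Section 3 alone do not make $\Theta$ integrable in time. The next lemma obtains that property from dispersion.

\st{Lemma 4.2}{\it Let $w$ be a solution of (2.6) in $C^1(I,\mathcal S)$, where $I\subset[T,2T]\cap(0,\tau_*]$ is a compact interval. Assume that $w(t)$ is controlled by $c$ for all $t\in I$. Then}
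\[ \|\Theta\|_{L^2(I)}\lesssim T^{-1/2}c(T^{-1/2})^2.\tag{4.1}\]

\pf In this proof we take $\Lambda=T^{-1/2}$, which is comparable to $t^{-1/2}$. We write $\langle h\rangle_r=(T^{-1}\int_I|h|^r)^{1/r}$ and $Z=\int_I\cA^2<\infty$.

Let $M\ge\Lambda$. We have $P_MH'w=[Q_{M/2}-Q_M,H]w+H'P_Mw$ and $\Gamma_M\lesssim\Lambda^2+\cA^2$. By Lemma 3.4 and (3.17),
\[ \|(i\partial_t+\tfrac12\Delta)P_Mw\|_2\lesssim(M\Lambda+\cA^2)\,c(M)M^{-k_0}.\]
Divide $I$ into at most $C(1+Z)M/\Lambda$ intervals, on each of which $\int(M\Lambda+\cA^2)\le1$. On each such interval $I'$ we apply the Strichartz inequality
\[\|f\|_{L^4(I'\times\R^2)}\le C\bigl(\|f\|_{L^\infty(I',L^2)}+\|(i\partial_t+\tfrac12\Delta)f\|_{L^1(I',L^2)}\bigr),\]
which gives $\int_{I'}\|P_Mw\|_4^4\lesssim c(M)^4M^{-4k_0}$. We sum over $I'$ and use $\|P_Mw\|_\infty^4\lesssim M^2\|P_Mw\|_4^4$. Since also $\gamma_M\lesssim1$, we obtain for all $M\ge1$
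\[ \langle\gamma_M\rangle_4^4\lesssim(1+Z)\min(1,\Lambda/M).\tag{4.2}\]

Now $\cA\lesssim c(1)+\sum\ln(2M)c(M)\gamma_M$, so that $\langle\cA\rangle_4\lesssim(1+Z)^{1/4}\Lambda^{2\delta}c(\Lambda)$. Hence $Z\le T\langle\cA\rangle_4^2\lesssim(1+Z)^{1/2}$. It follows that $Z\lesssim1$ and $\langle\cA^2\rangle_2\lesssim\Lambda^2c(\Lambda)^2$. Finally, by (3.8), (3.9) and (4.2),
\[ \Bigl\langle\sum_{N>\Lambda/4}\mu_N\Bigr\rangle_2\lesssim c(\Lambda)^2+\sum_M(M|\Lambda)^{p/8}c(M)^2\lesssim c(\Lambda)^2,\]
because $2\delta<p/8$. Thus $\langle\Theta\rangle_2\lesssim\Lambda^2c(\Lambda)^2$, which is (4.1).\sq

We can now prove the basic existence result. It allows the initial time to be zero.

\st{Proposition 4.1}{\it For every $a>0$ there exists $\varepsilon>0$, independent of $\tau_*$, with the following property. Let $w_0\in E$ with $\|w_0\|_{E_0}<a$, and let $c=c_{w_0}$ and $b=b(w_0)$. Let $I\subset[0,\tau_*]$ be a compact interval, let $t_0\in I$, and assume that
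\[ \text{either}\quad I=[0,\tau]\ \text{ and }\ \bar c(\tau^{-1/2})<\varepsilon,\qquad\text{or}\quad 0<|I|\le\varepsilon^2t_0.\tag{4.3}\]
Then there exists $w\in C(I,E)$ with $w(t_0)=w_0$ such that $v=G_t^{-1}w$ solves (2.3) for $t>0$. For all $t,t'\in I$, $w(t)$ is controlled by $c$ and}
\[ y_M(w(t))\lesssim b_M,\qquad\|\tilde w(t)-\tilde w(t')\|_2\lesssim\Bigl|\int_{t'}^ts^{-1/2}\ln^2(e/s)\,ds\Bigr|.\tag{4.4}\]

\pf We first assume $w_0\in\mathcal S$ and $t_0>0$. Let $w$ be the solution obtained from Lemma 4.1. Consider an interval $I'\subset I$ containing $t_0$, on which $w$ exists and is controlled by $c$. Let $y_M$ and $b_M$ refer to any one of the three spaces $E_0$, $E$, $\Sigma^2$, and let
\[Y(t)=\sup\nolimits_My_M(w(t))/b_M.\]
This function is continuous since $w\in C(I',\mathcal S)$, and $Y(t_0)\le1$. Since $H$ is symmetric,
\[ |\partial_ty_M|\le2\|\omega_M[Q_M,H]w\|_2+\|[\omega_M,H]Q_Mw\|_2+\|[X_M,H]S_Mw\|_2.\]
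By (3.4) and Lemma 3.4, the first term is $\lesssim\Gamma_Mb_MY$. For the other two we use $[X,H]=\nabla X\cdot\nabla_K+\frac12\Delta X$, valid for any scalar function $X$.

The second term occurs only for $V^k$. It is bounded by
\[CM^{-1}\|\nabla Q_Mw\|_2+C(1+\|K\|_\infty)\|Q_Mw\|_2\le C(1+\|K\|_\infty)b_MY,\]
because $k-\delta>1$. In the third term, $\nabla X_M$ is supported in $|x|\ge R:=M^{k/\ell}\ge M$. By (3.1), for $j=0,1$ and $n$ large,
\[ \|1_{|x|\ge R}\nabla^jS_Mw\|_2\le CM^j\bigl(\|1_{|x|\ge R/2}w\|_2+M^{-n}\|w\|_2\bigr)\le CM^jb_MY.\]
So the third term obeys the same bound as the second. Since $\|K\|_\infty\lesssim\Theta$ by (3.15), we obtain
\[ |\partial_ty_M|\le(C_0+C\Gamma_M)\,b_MY,\tag{4.5}\]
where $C_0$ does not depend on $a$ or $C_*$.

We claim that $\sup_M\int_{I'}\Gamma_M\lesssim\varepsilon$ for $\varepsilon\le1/2$. In the first case of (4.3), we apply (4.1) on dyadic intervals and find
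\[\int_{I'}\Theta\lesssim\sum_{j\ge1}c(2^{j/2}\tau^{-1/2})^2\lesssim\varepsilon^2.\]
Moreover $\bar c(\Lambda)<\varepsilon$, and $\int_0^1(M|\Lambda)^\delta t^{-1}dt\lesssim1$ uniformly in $M$. In the second case, (4.1) and the Schwarz inequality give $\int_{I'}\Gamma_M\lesssim(|I|/t_0)^{1/2}\le\varepsilon$. This proves the claim.

Integrating (4.5) now gives $Y(t)\le1+C\varepsilon\sup Y+C_0|\int_{t_0}^tY|$. By Gronwall's lemma, $\sup Y\le2e^{C_0}$ if $\varepsilon$ is small enough. We choose $C_*=4e^{C_0}$, and then $\varepsilon$. The estimate for $E_0$ improves on (3.6), so that (3.6) persists by continuity. The estimate for $\Sigma^2$ and Lemma 4.1 show that the solution exists in all of $I\setminus\{0\}$. The estimate for $E$ is the first part of (4.4), and the second part follows from (3.17).

In the general case, take $w_0^n\in\mathcal S$ with $w_0^n\to w_0$ in $E$. Take $t_n=t_0$ if $t_0>0$, and $t_n\downarrow0$ otherwise. For large $n$, the previous argument provides solutions with $w^n(t_n)=w_0^n$. The sequences $(M^kb_M(w_0^n))_M$ converge in $\ell^2$. By (4.4), all the $w^n(t)$ therefore lie in a fixed compact subset of $E$. By (4.4) again, the $w^n$ are uniformly equicontinuous in $L^2$, hence in $E$. In particular they extend continuously to $I$. By Ascoli's theorem, a subsequence converges in $C(I,E)$. The limit satisfies the estimates. It yields a solution of (2.3) because the nonlinear terms of (2.3) are continuous from $E_0$ to $L^2$.\sq

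We turn to uniqueness. For a pair of solutions, a subscript $-$ denotes the difference of two corresponding quantities. We let $\varpi(d)=d\ln(e+1/d)$, which is an increasing function with $\int_0^1ds/\varpi(s)=\infty$.

\st{Lemma 4.3}{\it Let $v_1,v_2\in C(I,E_0)$ solve (2.3), and let $d=\|v_-\|_2$. Assume that $z_i=e^{i\varphi}v_i$ satisfy $\|z_i\|_{E_0}\le a$ for some real $\varphi$. Then}
\[ \|B_-\|_\infty\lesssim\varpi(d),\qquad|\partial_td|\lesssim(1+\|\nabla\varphi\|_\infty)\varpi(d)+t^{-1}\|W_-v_2\|_2.\tag{4.6}\]

\pf The function $h=|z_1|+|z_2|$ is bounded in $H^1$. Hence $\|hz_-\|_1\lesssim d$, $\|hz_-\|_3\lesssim1$, and for $L\ge2$
\[ \|hz_-\|_2\le\|S_Lh\|_\infty d+\|Q_Lh\|_4\|z_-\|_4\lesssim(\ln L)^{1/2}d+L^{-1/2}.\]
We have $|B_-|\lesssim|x|^{-1}*|hz_-|$. Splitting the kernel at $|x|=1$ and $|x|=1/L$, we get
\[\|B_-\|_\infty\lesssim d+(\ln L)^{1/2}\|hz_-\|_2+L^{-1/3}.\]
For $L$ of order $(e+1/d)^4$, this gives $\|B_-\|_\infty\lesssim\varpi(d)$ and $\|hz_-\|_2^2\lesssim d\varpi(d)$. Next,
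\[ \tfrac12\partial_td^2=\im\bigl\langle v_-,\bigl(iB_-\cdot\nabla+\tfrac12B_-\cdot(B(v_1)+B(v_2))+t^{-1}W_-+g_-\bigr)v_2\bigr\rangle.\]
Here $\|\nabla v_2\|_2\lesssim1+\|\nabla\varphi\|_\infty$ and $\|B(v_i)\|_\infty\lesssim1$. Finally $|\langle v_-,g_-v_2\rangle|\le\|g_-\|_2\|hz_-\|_2\lesssim\|hz_-\|_2^2$.\sq

\st{Proposition 4.2}{\it Let $I\subset(0,\infty)$ be an interval. Two solutions of (2.3) in $C(I,E_0)$ which agree at one time coincide.}

\pf By (3.13), $\|W_-v_2\|_2\lesssim d\sum_N(\mu_N(v_1)+\mu_N(v_2))\lesssim d$ locally in time. Then (4.6) with $\varphi=0$ gives $|\partial_td|\le C\varpi(d)$ locally, and $d=0$ by Osgood's lemma.\sq

\section{The Cauchy problem at initial time zero for $w$ and at infinity for $u$}

We first identify the asymptotic behaviour of the solutions of Proposition 4.1. We then prove that this behaviour determines the solution, and we deduce Propositions 2.1 and 2.2.

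\st{Proposition 5.1}{\it Let $w$ have the properties stated in Proposition 4.1, with $I=[0,\tau]$. Let $z(t)=e^{i\Phi(t,w(0))}v(t)$. Then $z(t)\to w(0)$ in $E$ as $t\to0$, and}
\[ \|\tilde z(t)-w(0)\|_2\lesssim t^{1/2}\ln^2(e/t),\qquad\|v(t)\|_E\lesssim(1+\ln(\tau_*/t))^{k+2}\|w_0\|_E.\tag{5.1}\]

\pf The second estimate follows from Lemma 3.5 with $\phi=-\Phi(t,w(t))$ and $\cL=1+\ln(\tau_*/t)$. The assumptions of that lemma hold by Lemma 3.3, part (1) and by (3.4).

The law (2.4) holds for all solutions in $C(I,H^1)$. Therefore $z=e^{-i\psi}w$, where
\[ \psi=\Phi(t,w(t))-\Phi(t,w(0)),\qquad\psi_N=\int_0^tm(t,D)\dot W_N(s)\,ds.\]
This vanishes unless $N\le4\Lambda$. For such $N$, we apply Lemma 3.3, part (2) at each time $s\le t$, with $f$ an average of $w(t)$. Since $\int_0^ts^{-1/2}ds=2/\Lambda$, we obtain
\[ \|\partial^\alpha\psi_N\|_\infty\lesssim N^{|\alpha|}\lambda_N\frac N\Lambda,\qquad\|\omega f\,\partial^\alpha\psi_N\|_2\lesssim N^{|\alpha|}\lambda_N\frac N\Lambda\,\sup_{s\le t}\|\omega Q_{2^{-10}N}w(s)\|_2.\]
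Since $\lambda_NN/\Lambda\lesssim1$, Lemma 3.5 applies with $\cL=1$ and gives $y_M(z(t))\lesssim b_M$. Thus $z(t)$ stays in a compact subset of $E$. Taking $\omega=1$ and $f=w(t)$, we also get
\[\|z-w\|_2\le\|\psi w\|_2\lesssim\Lambda^{-1}\sum\nolimits_N\lambda_N\lesssim t^{1/2}\ln^2(e/t).\]
With (4.4), this gives the first estimate in (5.1). Convergence in $L^2$ and compactness imply convergence in $E$.\sq

\st{Lemma 5.1}{\it Let $v\in C([t',t],E_0)$ solve (2.3). Assume that for each $s\in[t',t]$ the product of $v(s)$ by some phase has norm at most $a$ in $E_0$, and let $\|f\|_{E_0}\le a$. Then for all $L\ge1$, with $C$ independent of $a$,}
\[ \|f\,(W(v(t))-W(v(t')))\|_2\le C\Bigl(a^3L^{-1}+a^2L\int_{t'}^t\|\nabla_Bv\|_2\,ds\Bigr).\tag{5.2}\]

\pf Let $z$ be the product in question. For $N>L$, (3.13) gives as in Lemma 3.3
\[\|fW_N(v)\|_2\le Ca^2\|Q_{N/16}z\|_2\le Ca^3/N.\]
For $N\le L$, (2.4) and (3.13) give $\|f\dot W_N\|_2\le Ca^2N\|\nabla_Bv\|_2$. It remains to sum over $N$.\sq

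\st{Proposition 5.2}{\it Let $v_+\in E_0$ and $\varphi(t)=\Phi(t,v_+)$. Let $v_1,v_2\in C((0,\tau],E_0)$ be solutions of (2.3) such that $z_i=e^{i\varphi}v_i\to v_+$ in $E_0$ as $t\to0$. Then $v_1=v_2$.}

\pf Put $z_i(0)=v_+$, $d=\|z_-\|_2$ and $d^*(t)=\sup_{s\le t}d(s)$. The values of $z_1$ and $z_2$ form a compact subset of $E_0$. By (3.9), there is a bounded sequence $\epsilon_N\to0$ such that
\[ \sum\nolimits_{L\ge N}\mu_L(z_i(s))+[\jx^{\ell_0}z_i(s)]_N\le\epsilon_N\qquad\text{for }0\le s\le\tau.\]
By (3.15), $K_i=B(z_i)+\nabla\varphi$ satisfies $\|K_i\|_\infty\lesssim t^{-1/2}$. Hence $\|\nabla_Bv_i\|_2=\|\nabla_{K_i}z_i\|_2\lesssim t^{-1/2}$.

We first derive a rate of decay for $d$. We apply (5.2) to $v_1$ and to $v_2$, with $f=z_2(t)$, $t'\to0$ and $L$ of order $t^{-1/4}$. This gives $\|W_-v_2\|_2\lesssim t^{1/4}$. Then (4.6) implies $d^*(t)\lesssim t^{1/4}$.

We next estimate $W_-v_2$ in terms of $d^*$. By (3.13), the frequencies $N>\Lambda$ contribute $o(1)\,d(t)$ as $t\to0$. For $N\le\Lambda$ we use $W_-(0)=0$ and (2.4), which give
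\[ P_NW_-(t)=-\int_0^t\cT_N\nabla\cdot\bigl(J_0(z_1)-J_0(z_2)-K_1\rho(z_1+z_2,z_-)-B_-\rho(z_2)\bigr)ds.\]
We apply (3.18), (3.13) and (4.6) with $\omega=1$ and $f=z_2(t)$, and we obtain
\begin{align*}
\|z_2P_NW_-\|_2&\lesssim\int_0^t\bigl(\epsilon_N(N^2+Ns^{-1/2})\,d(s)+N\varpi(d(s))\bigr)ds\\
&\lesssim\epsilon_N(N/\Lambda)\,d^*(t)+Nt\,\varpi(d^*(t)).
\end{align*}
Now $\sum_{N\le\Lambda}\epsilon_NN/\Lambda\to0$ as $t\to0$. Therefore $\|W_-v_2\|_2\le o(1)\,d^*+Ct^{1/2}\varpi(d^*)$. By (4.6), the locally Lipschitz function $d^*$ satisfies, for almost every small $t$,
\[ \partial_td^*\le\frac{d^*}{8t}+Ct^{-1/2}\varpi(d^*).\]
The function $Y=t^{-1/8}d^*$ tends to zero as $t\to0$ and satisfies $\partial_tY\le Ct^{-1/2}\ln(e/t)\,\varpi(Y)$. By Osgood's lemma it vanishes near zero. Proposition 4.2 completes the proof.\sq

\st{Proposition 5.3}{\it Fix $a$, $I$ and $t_0$. The data $w_0$ allowed in Proposition 4.1 form an open subset of $E$. The function $w$ of that proposition is unique, and the map $w_0\mapsto w$ is continuous from that open set to $C(I,E)$.}

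\pf The set is open because $\bar c_f(r)$ is a continuous seminorm in $f$. Uniqueness follows from Proposition 4.2 if $t_0>0$, and from Propositions 5.1 and 5.2 if $t_0=0$. Let $w_0^n\to w_0$ in $E$. As in the last part of the proof of Proposition 4.1, the corresponding solutions are relatively compact in $C(I,E)$. Every limit point has the properties stated there with data $w_0$, and is therefore equal to $w$.\sq

We write $w(t)=\cU(t,t_0)w_0$.

\st{Proof of Proposition 2.1} \underline{Part (1)}. Apply Proposition 4.1 with $\tau_*=1$, $t_0=0$, $w_0=v_+$ and $\tau$ small enough for (4.3). Let $T=1/\tau$ and define $u$ by (2.2). Then (2.8) and (2.9) follow from Proposition 5.1, and uniqueness from Proposition 5.2.

\underline{Part (2)}. Let $\tau=\tau_*=1/t_0$ and $w_0=U(\tau)\overline{F\tilde u_0}$. Since $G_\tau$ is the identity, we have to solve (2.6) with $w(\tau)=w_0$. As $\tau$ varies, $w_0$ stays in a compact subset of $E_0$, so that (4.3) holds for all large $t_0$. Propositions 4.1, 4.2 and 5.1 give existence, uniqueness and (2.10).

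Let $\Phi^1$ be the phase (2.5) with $\tau_*=1$. Then $\Phi^1(t,f)=\Phi(t,f)+\Phi^1(\tau,f)$. Let $v_+=e^{i\Phi^1(\tau,w(0))}w(0)$. Since $W(v_+)=W(w(0))$, Proposition 5.1 gives
\[e^{i\varphi_+(t)}v(t)=e^{i\Phi^1(\tau,w(0))}z(t)\to v_+\quad\text{in }E.\]

\underline{Part (3)}. The condition (4.3) holds for all $\tau\le1$ if $w_0$ is small in $E_0$. It holds for small $\tau$, uniformly on relatively compact subsets of $E_0$. Bounded subsets of $E$ are of that kind if $1/k+1/\ell<2$.

\underline{Part (4)}. Take $\tau_*=1$, and let $u$ be a solution in $[T,\infty)$ with asymptotic state $u_+$. By Proposition 5.2, $w=G_tv$ coincides with $\cU(t,0)v_+$ for small $t$. Thus $w\in C([0,1/T],E)$, and its range is compact. We can therefore find times $0=s_0<s_1<\dots<s_n=1/T$ such that Proposition 4.1 applies in each $[s_j,s_{j+1}]$, starting from the value of $w$ at either end. We use the first case of (4.3) for $j=0$, and the second case for $j\ge1$.

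By Proposition 5.3, the maps $\cU(s_{j+1},s_j)$ and $\cU(s_j,s_{j+1})$ are defined and continuous near $w(s_j)$ and $w(s_{j+1})$ respectively. By uniqueness they are inverse to each other. Composing them, we obtain a homeomorphism of a neighborhood of $v_+$ onto a neighborhood of $w(1/T)$. By Proposition 5.1, all the corresponding solutions have asymptotic states. Since $G_{1/T}$ is a homeomorphism of $E$, the set $\mathcal O_T$ is open and $\tilde u(T)\mapsto u_+$ is a local homeomorphism. That map is injective by Proposition 5.2. The last statement follows from Part (1).\sq

\st{Proof of Proposition 2.2} Here $E=FE=\Sigma^k$ and $E_0=\Sigma^1$. Take $\tau_*=1$. For data in $\Sigma^k$ which are small in $\Sigma^1$, Proposition 4.1 applies with $I=[0,1]$ and any initial time. By (3.6), the solution remains small in $\Sigma^1$.

By (2.2), the map $u(1)\mapsto u(2)$ is obtained from $G_{1/2}^{-1}\,\cU(1/2,1)$ by composition with isomorphisms of $\Sigma^k$ and of $\Sigma^1$. Hence this map and its inverse are defined and continuous in $\Sigma^k$ for such data, and they increase the $\Sigma^1$ norm by a bounded factor at most. Since (1.1) is invariant under time translations, this map is also $u(0)\mapsto u(1)$. For small $\varepsilon_0$ it thus sends $\mathcal B$ homeomorphically onto an open subset of $U(1)\mathcal O_1$. We conclude by Proposition 2.1, part (4), and by time reversal. Uniqueness follows from Proposition 4.2 and translation invariance.\sq

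\section{Norm inflation beyond the critical line}

In this section we prove Proposition 2.3. We compare the solution with that of the equation without dispersion, in the spirit of \cite{CCT}. We need a bound with explicit dependence on the size of the data, which is the case $k=3/2$ of \cite[Proposition 4.4, part (1)]{GV}.

\medskip
{\it There exists $C$ such that, if $a\ge1$, $\|\tilde u_0\|_{FV^{3/2}}\le a$ and $t_0\ge Ca^8$, then (1.1) has a solution with $\tilde u\in C([t_0,\infty),FV^{3/2})$ and $\tilde u(t_0)=\tilde u_0$, and}
\[ \|\tilde u(t)\|_{FV^{3/2}}\le Ca\,(1+a^2(1+\ln t))^{3/2}.\tag{6.1}\]

\st{Proof of Proposition 2.3} Let $\kappa=1+k/\ell-2k$, which is positive by assumption. Fix $\epsilon>0$ with $k(\kappa-2\epsilon)>2\epsilon$. Let $\phi\in C_0^\infty$ be real and radial with $\|\phi\|_2=1$, and let $\mathbf e$ be as in Remark 2.2. For large $N$ we set
\[ R=N^{k/\ell},\qquad\nu=N^{-k-\epsilon},\qquad y=N(x_1-R,x_2),\qquad v_0(x)=\nu N\phi(y)\,\mathbf e.\]
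Then $\|v_0\|_2=\nu$ and $\|v_0\|_E\le CN^{-\epsilon}$. In this proof all constants are independent of $N$.

Let $h=2\nabla^\perp\Delta^{-1}\phi^2$. Then $B(v_0)=\nu^2Nh(y)$ and $y\cdot h(y)=0$, so that
\[ W(v_0)=\lambda h_1(y),\qquad\lambda=\nu^2NR=N^{\kappa-2\epsilon}.\]
For $\tau/2\le t\le\tau$, with $\tau$ to be chosen, let $v_1(t)=\exp(-i\ln(t/\tau)W(v_0))\,v_0$. Then $v_1(\tau/2)=\nu Nf(y)\mathbf e$, where $f=\phi\exp(i\lambda h_1\ln2)$.

The function $\phi\nabla h_1$ is not zero, because $\int\phi^2\partial_2h_1=-2\|\partial_2|D|^{-1}\phi^2\|_2^2<0$. Hence $\|\nabla f\|_2\ge c_1\lambda$ with $c_1>0$, while $\|\Delta f\|_2\le C\lambda^2$. For any $c_0>0$,
\[\|\nabla f\|_2^2\le c_0^2\lambda^2+\|1_{|D|\ge c_0\lambda}f\|_2\,\|\Delta f\|_2.\]
It follows that for some fixed $c_0>0$
\[ \|1_{|D|\ge c_0\lambda N}\,v_1(\tau/2)\|_2\ge c_0\nu.\tag{6.2}\]

Fix an integer $j\ge\max(k,\ell)+2$. Choose $n$ so large that $a=N^n$ exceeds $1/\nu$, $\|v_1(t)\|_{\Sigma^1}$ and the norms $\|U(s)v_0\|_{\Sigma^j}$ and $\|U(s)v_0\|_{V^{3/2}}$ for $|s|\le1$. Take $\tau=a^{-100}$, $t_0=1/\tau$ and $\tilde u_0=\overline{FU(-\tau)v_0}$. Then
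\[\|\tilde u_0\|_{FE}\le\|v_0\|_E+C\tau a\to0\qquad\text{as }N\to\infty.\]
Let $u$ be the solution given by the result quoted above, so that $v(\tau)=v_0$. By (6.1), $\|v(t)\|_{\Sigma^1}\le Y:=a^5$ for $\tau/2\le t\le\tau$ and $N$ large. Moreover $v(t)\in\mathcal S$ for all $t\le\tau$. Indeed, the second case of (4.3) can be applied repeatedly in every $\Sigma^{k'}$ with $E_0=\Sigma^1$, and Proposition 4.2 identifies the solutions.

On $[\tau/2,\tau]$ we have $\|\nabla_Bv\|_2+\|\nabla_Bv_1\|_2\le CY^3$. Lemma 5.1 with $L$ of order $\tau^{-1/2}$ gives $\|v_1(W(v)-W(v_0))\|_2\le CY^5\tau^{1/2}$. Now
\[ i\partial_t\langle v_1,v\rangle=\tfrac12\langle\nabla_Bv_1,\nabla_Bv\rangle+\langle v_1,gv\rangle+t^{-1}\langle v_1,(W(v)-W(v_0))v\rangle,\]
and the right hand side is bounded by $CY^6\tau^{-1/2}$. Both $v$ and $v_1$ have $L^2$ norm $\nu$, and they agree at time $\tau$. Therefore
\[\|v(\tau/2)-v_1(\tau/2)\|_2^2\le CY^6\tau^{1/2}=Ca^{-20}=o(\nu^2).\]
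By (6.2), for large $N$,
\[ \|\tilde u(2t_0)\|_{FE}\ge\|v(\tau/2)\|_{H^k}\ge\tfrac12c_0\nu\,(c_0\lambda N)^k\ge N^\epsilon.\]
Since $t_0=N^{100n}$, this proves the proposition with $\gamma=\epsilon/(100n)$.\sq

\end{document}
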